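\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\def\qed{{\hfill{\vrule height5pt width3pt depth0pt}\medskip}}

\begin{document}
\begin{center}
{\bf\LARGE Shadowing of non-transversal heteroclinic chains\\[4pt] in lattices by Gronwall's inequality}
\vskip 0.5cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the toy model systems on finite complex lattices, Hamiltonian or not, for which Delshams and Zgliczy\'nski proved that a chain of non-transversal heteroclinic connections can be shadowed. We give a short, self-contained proof of their theorems. The initial condition is found one mode at a time, by integrating planar differential equations backwards along the chain, and a single comparison lemma shows that its trajectory follows the chain. No normal form, covering relation or fixed point argument is involved. The proof also shows that sign symmetry is not needed in the Hamiltonian setting, and that the chain can be followed with accuracy $\varepsilon$ in a time of order $\log(1/\varepsilon)$.
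\end{abstract}

\textbf{keywords:} shadowing, heteroclinic chain, toy model system, Gronwall's inequality

\textbf{MSC:} 37C50, 37C29, 37J40

\tableofcontents

\section{Introduction and main results}

This paper is concerned with \emph{toy model systems} (TMS), a class of differential equations for $n$ complex modes. A TMS has periodic orbits $\TT_1,\dots,\TT_n$, each carried by a single mode and joined to the next by a heteroclinic orbit. These connections are not transversal, so the usual shadowing lemmas do not provide a trajectory that follows them all.

Such a trajectory was first constructed by Colliander, Keel, Staffilani, Takaoka and Tao~\cite{CK}, in their work on energy transfer in the cubic nonlinear Schr\"odinger equation, for the system
\[
\dot b_l=-i|b_l|^2b_l+2i\,\overline{b}_l\left(b_{l-1}^2+b_{l+1}^2\right),\qquad 1\le l\le n,\quad b_0=b_{n+1}=0 .
\]
Guardia and Kaloshin~\cite{GK} estimated the transfer time by means of a resonant normal form and a Shilnikov boundary value problem, and Guardia, Haus and Procesi~\cite{GHP} treated more general nonlinearities. Delshams, Simon and Zgliczy\'nski~\cite{DSZ} explained the phenomenon geometrically by a mechanism of dropping dimensions. Delshams and Zgliczy\'nski~\cite{DZ} then proved shadowing for a general class of TMS. Their proof, the only one we know in this generality, combines a polynomial normal form~\cite{DZ2}, an analysis of its resonant monomials, and a degree argument for chains of covering relations~\cite{ZGi} with dropped dimensions.

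Our purpose is to prove the theorems of~\cite{DZ} without these tools. The idea is the following. Suppose that the saddle exponents are $\pm1$, allow a long time $T$ for the passage near each $\TT_j$, and put $\delta=e^{-T}$. The mode $l$ is of saddle type only near $\TT_{l-1}$ and $\TT_{l+1}$. Up to powers of $T$, an error in this mode is therefore amplified only twice, each time by at most $\delta^{-1}$:
\begin{equation}\label{eq:idea}
\delta^3\ \longrightarrow\ \delta^2\ \longrightarrow\ \delta .
\end{equation}
Thus we can afford the worst possible growth, provided that we can predict with accuracy $\delta^3$ the modes that have not yet been excited. These modes have size $\delta$, and their interaction with the other small modes is cubic. So it is enough to let each of them evolve alone, driven by the heteroclinic orbits. This is a planar equation, and we solve it backwards from the point that the mode has to reach.

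Several ingredients come from earlier work. From~\cite{CK} we take the measurement of sizes in powers of $e^{-T}$ with polynomial losses, the continuation argument, and the plan of choosing targets backwards and propagating errors forwards. The projective setting, the sizes $\delta$ and $\delta^2$ of the modes already visited, and the role of the block diagonal structure are as in~\cite{DSZ,DZ}. Prescribing data at both ends of a passage goes back to Shilnikov~\cite{Sh}, and a cancellation obtained by tuning the entrance data is central in~\cite{GK}. What we add is the mode by mode prediction with accuracy $\delta^3$. Thanks to it the estimates never separate stable from unstable directions, nor the passage near $\TT_j$ from the travel along a connection.

\subsection{Hamiltonian TMS}

Consider on $\C^n$ the equations $\dot b_l=-2i\,\partial H/\partial\overline b_l$, $1\le l\le n$. We keep the labels of the hypotheses used in~\cite{DZ}.
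\begin{enumerate}
\item[\textbf{H1}:] $H$ is real valued and smooth.
\item[\textbf{H2}:] $H(e^{i\theta}b)=H(b)$ for all $\theta\in\R$.
\item[\textbf{H3}:] Each hyperplane $\{b_l=0\}$ is invariant.
\end{enumerate}
By \textbf{H2} the flow preserves the mass $\sum_l|b_l|^2$ and commutes with phase rotations. Hence it induces a flow on $\M=S^{2n-1}/U(1)=\mathbb{CP}^{n-1}$, which we take as the phase space, with the distance $\dist([b],[b'])=\min_\theta\|b-e^{i\theta}b'\|$. By \textbf{H3} the circle $\TT_j=\{b\in S^{2n-1}:|b_j|=1\}$ is an equilibrium point in $\M$, and for $k\ne j$ the two-dimensional sphere $\M_{j,k}\subset\M$ given by $b_l=0$, $l\neq j,k$, is invariant. The \emph{exponents of $\TT_j$ in $\M_{j,k}$} are the two eigenvalues of the linearization at $\TT_j$ of the vector field on $\M_{j,k}$.
\begin{enumerate}
\item[\textbf{H4}:] There is $\lambda>0$ such that the exponents of $\TT_j$ in $\M_{j,k}$ are $\pm\lambda$ whenever $|j-k|=1$.
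\item[\textbf{H5}:] For $1\le j\le n-1$ there is a heteroclinic orbit $\gamma_j:\R\to\M_{j,j+1}$ from $\TT_j$ to $\TT_{j+1}$.
\item[\textbf{H6}:] For $|j-k|>1$ the exponents of $\TT_j$ in $\M_{j,k}$ are $\pm i\nu_{j,k}$, with $\nu_{j,k}>0$.
\end{enumerate}
We fix any choice of the orbits $\gamma_j$. A trajectory $x(t)$ in $\M$ is said to be \emph{$\varepsilon$-close to the chain} $\TT_1\to\dots\to\TT_n$ if there are times $t_1<\dots<t_n$ such that $\dist(x(t_j),\TT_j)<\varepsilon$ for all $j$, and the Hausdorff distance between $x([t_j,t_{j+1}])$ and $\gamma_j(\R)$ is less than $\varepsilon$ for all $j<n$.

\begin{theorem}\label{thm:ham}
Let $n\ge3$ and assume \textbf{H1}--\textbf{H6}. For every $\varepsilon>0$ there is a point at distance less than $\varepsilon$ from $\TT_1$ whose trajectory is $\varepsilon$-close to the chain $\TT_1\to\dots\to\TT_n$.
\end{theorem}

\begin{rem}
In~\cite{DZ} this is proved under one more hypothesis, \textbf{H7}, which requires $H$ to be even in each mode.
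\end{rem}

\subsection{Non-Hamiltonian TMS}

For a general system $\dot b=f(b)$ on $\C^n$ the hypotheses are the following. The first three again give a flow on $\M$ with equilibria $\TT_j$ and invariant spheres $\M_{j,k}$.
\begin{enumerate}
\item[\textbf{f1}:] $f$ is smooth in the real sense, and $f(e^{i\theta}b)=e^{i\theta}f(b)$ for all $\theta\in\R$.
\item[\textbf{f2}:] The unit sphere $S^{2n-1}$ is invariant.
\item[\textbf{f3}:] Each hyperplane $\{b_l=0\}$ is invariant.
\item[\textbf{f4}--\textbf{f6}:] The flow on $\M$ has the properties \textbf{H4}--\textbf{H6}.
\item[\textbf{f7}:] $f_l(s_1b_1,\dots,s_nb_n)=s_lf_l(b)$ for all $l$ and all signs $s_1,\dots,s_n$.
\end{enumerate}

\begin{theorem}\label{thm:gen}
Let $n\ge3$ and assume \textbf{f1}--\textbf{f7}. Then the conclusion of Theorem~\ref{thm:ham} holds.
\end{theorem}

We prove both theorems in a more precise form: there is a constant $C$ such that, for every sufficiently large $T$, some trajectory $x(t)$ satisfies
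\begin{equation}\label{eq:main}
\dist\big(x(jT+s),\gamma_j(s)\big)\le Ce^{-\lambda T/2},\qquad |s|\le T/2,\quad 1\le j\le n-1 .
\end{equation}

\begin{rem}
By~\eqref{eq:main}, accuracy $\varepsilon$ is achieved in the time $2(n-1)\lambda^{-1}\log(1/\varepsilon)+O(1)$ as $\varepsilon\to0$. The constants depend on the system, and in particular on $n$. Unlike~\cite{GK,GHP}, we do not track this dependence. Only three continuous derivatives of the vector field will be used.
\end{rem}

The paper is organized as follows. In Section~\ref{sec:charts} we write the system in affine charts and derive the one inequality on the vector field that we need. Section~\ref{sec:estimates} contains the estimates for the passage from one connection to the next. In Section~\ref{sec:proof} we define the initial condition and prove the main theorems.

\section{Phase space in affine charts}\label{sec:charts}

Rescaling the time, we assume $\lambda=1$. We identify $\C$ with $\R^2$ and denote by $\partial_k$ the real derivative with respect to the $k$-th mode, so that $\partial_kf_l$ is a $2\times2$ matrix.

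\subsection{The block diagonal structure in both settings}

Under \textbf{H1}--\textbf{H6} the Hamiltonian vector field satisfies \textbf{f1}--\textbf{f6}. In the setting of either theorem we also have
\begin{equation}\label{eq:block}
\partial_kf_l=0\quad\text{on }\{b_k=0\},\qquad k\ne l .
\end{equation}
Under \textbf{f7} this holds because $f_l$ is even in $b_k$. In the Hamiltonian case we use the symmetry of the Hessian, as in~\cite[Section~4.3]{DZ}. We have $f_l=-i\nabla_lH$, where $\nabla_l$ is the real gradient with respect to $b_l$. By \textbf{H3}, $\nabla_kH$ vanishes on $\{b_k=0\}$. Hence so do its tangential derivative $\partial_l\nabla_kH$ and the transposed matrix $\partial_k\nabla_lH$.

From now on we use only \textbf{f1}--\textbf{f6} and~\eqref{eq:block}.

\subsection{The vector field in the $j$-th chart}

The \emph{$j$-th chart} is the set $\{b_j\neq0\}\subset\M$ with the coordinates $z_l=b_l/b_j$, $l\ne j$, which range over the whole of $\C^{n-1}$. In this chart the indices $k,l$ are always different from $j$, and $|z|=\sum_l|z_l|$. The point $z$ is represented on $S^{2n-1}$ by $b_j=r$, $b_l=rz_l$, where $r=(1+\sum_l|z_l|^2)^{-1/2}$. With this $b$ the equations of motion are
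\begin{equation}\label{eq:F}
\dot z_l=F_l(z):=\frac{f_l(b)-z_lf_j(b)}{r}.
\end{equation}
The origin is $\TT_j$. By \textbf{f4} and \textbf{f6} the matrix $\Lambda_l=\partial_lF_l(0)$ has the distinct eigenvalues $\pm1$ or $\pm i\nu_{j,l}$, so
\begin{equation}\label{eq:linear}
\|e^{t\Lambda_l}\|\le Ce^{\mu_l|t|}\quad(t\in\R),\qquad\text{where }\
\mu_l=\begin{cases}1,& l=j\pm1,\\ 0,&\text{otherwise.}\end{cases}
\end{equation}
For two points $z,w$ of the chart we put
\[
d_k(z,w)=\big(|z_k|+|w_k|\big)\,|z_k-w_k| .
\]

\begin{lemma}\label{lem:field}
For every ball in $\C^{n-1}$ there is $C$ such that, for all $z,w$ in the ball and all $l$,
\[
\big|F_l(z)-F_l(w)-\Lambda_l(z_l-w_l)\big|\le C\big(|z|+|w|\big)|z_l-w_l|+C|w_l|\sum_{k\ne l}d_k(z,w).
\]
\end{lemma}
\textbf{Proof:}
Let $k\neq l$. By \textbf{f3}, $F_l$ vanishes on $\{z_l=0\}$, and so does $\partial_kF_l$. On $\{z_k=0\}$ we have $\partial_kr=0$, and $\partial_kf_l=\partial_kf_j=0$ by~\eqref{eq:block}, so $\partial_kF_l$ vanishes there too. Applying the mean value theorem once in $z_k$ and once in $z_l$ we get, on bounded sets, the first of the bounds
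\[
\|\partial_kF_l(z)\|\le C|z_k||z_l|,\qquad \|\partial_lF_l(z)-\Lambda_l\|\le C|z| ,
\]
while the second follows from smoothness. Let $u$ be the point $z$ with its $l$-th component replaced by $w_l$. It remains to integrate the first bound along the segment from $w$ to $u$, and the second along the segment from $u$ to $z$.
\qed

\subsection{The heteroclinic orbits}

Let $h_j(s)\in\C\setminus\{0\}$ be the value of $b_{j+1}/b_j$ at $\gamma_j(s)$. The whole orbit $\gamma_j$ lies in the $j$-th chart, where its only non-zero component is $z_{j+1}=h_j$. It also lies in the $(j+1)$-th chart, where its only non-zero component is $z_j=1/h_j$. We have
\begin{equation}\label{eq:decay}
|h_j(-s)|+|1/h_j(s)|\le Ce^{-s},\qquad s\ge0 .
\end{equation}
Indeed, by the stable manifold theorem, for large $s$ the point $\gamma_j(s)$ lies on the smooth stable curve of the planar saddle $\TT_{j+1}\in\M_{j,j+1}$. A local coordinate $y$ on this curve satisfies $\dot y=(-1+O(y))y$. Hence $y=O(e^{-s/2})$, so the term $O(y)$ is integrable and $e^sy$ is bounded. The same argument in reversed time applies at $\TT_j$.

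\section{Estimates for the passage near a periodic orbit}\label{sec:estimates}

The goal of this section is to follow a solution from a point near $\gamma_{j-1}(0)$ to a point near $\gamma_j(0)$. We fix $j\in\{1,\dots,n\}$ and work in the $j$-th chart for $t\in[0,T]$, where $T$ is large. Statements about modes that do not exist (when $j=1$ or $j=n$) are to be omitted.

We put $\delta=e^{-T}$, so that $\delta e^t\le1$. The letters $C$ and $K$ denote constants, possibly different at each occurrence, which do not depend on $T$, on $t$, or on the subinterval of $[0,T]$ under consideration. We write
\[
X\lesssim Y\qquad\text{if}\qquad X\le CT^KY\ \text{ for all large }T .
\]

Let $p(t)$ and $q(t)$ be the solutions of~\eqref{eq:F} that represent $\gamma_{j-1}(t)$ and $\gamma_j(t-T)$, with $p=0$ if $j=1$ and $q=0$ if $j=n$. The path that we want to follow is their sum $g$. By~\eqref{eq:decay},
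\begin{equation}\label{eq:g}
g=p+q,\qquad |p(t)|\le Ce^{-t},\qquad |q(t)|\le C\delta e^{t}.
\end{equation}
The only non-zero components of $g$ are $g_{j-1}=p_{j-1}$ and $g_{j+1}=q_{j+1}$.

\subsection{The comparison lemma for one mode}

\begin{definition}
A $C^1$ path $w$, defined on a subinterval of $[0,T]$, is \emph{admissible} if
\[
|w(t)|\le\rho(t):=|g(t)|+1/T .
\]
\end{definition}
The paths $p$ and $q$ are admissible, and so is every path that stays within $1/T$ of $g$. By~\eqref{eq:g} we have $\rho\le C$ and $\int_0^T\rho\,dt\le C$.

\begin{lemma}\label{lem:comp}
Let $I\subset[0,T]$ be an interval with an endpoint $t_0\in I$, and fix $l$. Let $z,w$ be admissible paths on $I$ such that $\dot z_l=F_l(z)$ and $\dot w_l=F_l(w)$. No equation is imposed on the other components. If
\[
|z_l(t_0)-w_l(t_0)|\lesssim\eta\qquad\text{and}\qquad R:=|w_l|\sum_{k\ne l}d_k(z,w)\lesssim\eta\,e^{\mu_l|t-t_0|}\quad\text{on }I
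\]
for some $\eta=\eta(T)>0$, then $|z_l-w_l|\lesssim\eta\,e^{\mu_l|t-t_0|}$ on $I$.
\end{lemma}
\textbf{Proof:}
By Lemma~\ref{lem:field}, the difference $v=z_l-w_l$ satisfies $|\dot v-\Lambda_lv|\le C\rho|v|+CR$. Put $m(t)=e^{-\mu_l|t-t_0|}|v(t)|$. Variation of constants and~\eqref{eq:linear} give
\[
m(t)\le CT^{K}\eta+C\left|\int_{t_0}^t\rho(s)m(s)\,ds\right| .
\]
By Gronwall's inequality, $m(t)\le CT^K\eta\,\exp\big(C\int_0^T\rho\,ds\big)\lesssim\eta$.
\qed

Admissibility will be obtained by the following \emph{continuation argument}. Consider a path defined by a differential equation, which at $t_0=0$ or $t_0=T$ is at distance $\lesssim\delta$ from $g(t_0)$. Let $I\ni t_0$ be the maximal subinterval of $[0,T]$ on which the path exists and stays within $1/T$ of $g$. On $I$ the path is admissible. If we prove that on $I$ its distance to $g$ is $\lesssim\delta$, then for large $T$ this distance is less than $1/(2T)$, and therefore $I=[0,T]$.

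\subsection{The guides for the future modes}

\begin{definition}
Let $l>j$. Given a function $\zeta_l(t)\in\C$, let $g^{(l)}$ be the path $g$ with its $l$-th component replaced by $\zeta_l$. We call $\zeta_l$ a \emph{guide} for the mode $l$ if it solves the planar non-autonomous equation
\begin{equation}\label{eq:guide}
\dot\zeta_l=F_l\big(g^{(l)}\big)
\end{equation}
with a final value satisfying
\begin{equation}\label{eq:final}
\zeta_{l}(T)=h_j(0)\ \text{ if }l=j+1,\qquad\quad |\zeta_l(T)|\lesssim\delta\ \text{ if }l>j+1 .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:guide}
For large $T$ a guide $\zeta_l$ is defined on the whole of $[0,T]$, the path $g^{(l)}$ is admissible, and
\begin{equation}\label{eq:guide-est}
|\zeta_l-g_l|\lesssim\delta e^{-\mu_lt},\qquad |\zeta_l|\lesssim\delta e^{\mu_lt}.
\end{equation}
\end{lemma}
\textbf{Proof:}
On the interval $I\ni T$ of the continuation argument we apply Lemma~\ref{lem:comp} with $t_0=T$, $z=g^{(l)}$ and $w=q$. Note that $q_l=g_l$. If $l>j+1$, then $q_l=0$, so $R=0$ and we can take $\eta=\delta$. If $l=j+1$, then $\zeta_l(T)=q_l(T)$ and
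\[
R=|q|\,|p|^2\le C\delta e^{-t}=C\delta^2e^{T-t},
\]
so we can take $\eta=\delta^2$. In both cases we obtain the first bound of~\eqref{eq:guide-est} on $I$, and hence $I=[0,T]$. The second bound follows from the first and~\eqref{eq:g}.
\qed

\subsection{The full system}

\begin{theorem}\label{thm:passage}
Let $\zeta_l$, $l>j$, be guides, and let $z(t)$ be a solution of~\eqref{eq:F} such that the bounds
\begin{equation}\label{eq:E}
\begin{aligned}
|z_l|&\lesssim\delta, && l<j-1,\\
|z_{j-1}-g_{j-1}|&\lesssim\delta^2e^t,\\
|z_l-\zeta_l|&\lesssim\delta^3e^{\mu_lt}, && l>j,
\end{aligned}
\end{equation}
hold at $t=0$. Then for large $T$ the solution is defined on $[0,T]$, and on this interval it satisfies~\eqref{eq:E} (with larger $C$ and $K$) and $|z-g|\lesssim\delta$.
\end{theorem}
\textbf{Proof:}
By~\eqref{eq:guide-est}, the bounds~\eqref{eq:E} imply $|z-g|\lesssim\delta$. By the continuation argument it is therefore enough to prove~\eqref{eq:E} on an interval $I\ni0$ where $z$ is admissible. We apply Lemma~\ref{lem:comp} with $t_0=0$ four times. Each time its hypothesis at $t_0$ follows from~\eqref{eq:E} and~\eqref{eq:guide-est} at $t=0$, so we only have to estimate $R$.

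\emph{Step 1: $l\ne j-1$ and $w=p$.} Here $w_l=0$, so $R=0$. With $\eta=\delta$ we get
\begin{equation}\label{eq:size}
|z_l|\lesssim\delta e^{\mu_lt},\qquad l\neq j-1,
\end{equation}
which contains the first line of~\eqref{eq:E}.

\emph{Step 2: $l=j-1$ and $w=p$.} By~\eqref{eq:g} and~\eqref{eq:size},
\[
R=|p|\sum_{k\ne j-1}|z_k|^2\lesssim e^{-t}\,\delta^2e^{2t}=\delta^2e^t .
\]
With $\eta=\delta^2$ we get the second line of~\eqref{eq:E}. It follows that $d_{j-1}(z,g)\lesssim(e^{-t}+\delta^2e^t)\,\delta^2e^t\lesssim\delta^2$. Since $d_k(z,g)=|z_k|^2$ for $k\neq j\pm1$, we conclude from~\eqref{eq:size} that
\begin{equation}\label{eq:dk}
d_k(z,g)\lesssim\delta^2
\end{equation}
for all $k\ne j+1$.

\emph{Step 3: $l=j+1$ and $w=g^{(l)}$.} As $w_k=g_k$ for $k\ne l$, the bounds~\eqref{eq:dk} and~\eqref{eq:guide-est} give $R\lesssim|\zeta_l|\,\delta^2\lesssim\delta^3e^t$. With $\eta=\delta^3$ we get the third line of~\eqref{eq:E} for $l=j+1$. Together with~\eqref{eq:g}, \eqref{eq:guide-est} and~\eqref{eq:size}, this yields
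\[
d_{j+1}(z,g)\lesssim\delta e^t\left(\delta^3e^t+\delta e^{-t}\right)\lesssim\delta^2 ,
\]
so~\eqref{eq:dk} holds for all $k$.

\emph{Step 4: $l>j+1$ and $w=g^{(l)}$.} Now $R\lesssim|\zeta_l|\,\delta^2\lesssim\delta^3$. With $\eta=\delta^3$ we get the rest of~\eqref{eq:E}.
\qed

\section{Proof of the main theorems---The choice of the initial condition}\label{sec:proof}

In this section we join the $n$ passages. A superscript $j$ indicates an object of the $j$-th chart, and we abbreviate $a_j=h_j(0)$. The numbers $a_j$ are non-zero and do not depend on $T$.

\subsection{Construction of the guides and of the initial point}

For $j=n-1,n-2,\dots,1$, in this order, let $\zeta^j_l$, $l>j$, be the solutions of~\eqref{eq:guide} in the $j$-th chart with the final values
\begin{equation}\label{eq:match}
\zeta^j_{j+1}(T)=a_j,\qquad\quad \zeta^j_l(T)=a_j\,\zeta_l^{j+1}(0)\quad\text{for }l>j+1 .
\end{equation}
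All of them are guides. Indeed, if $\zeta_l^{j+1}$ is a guide, then $|\zeta^{j+1}_l(0)|\lesssim\delta$ by Lemma~\ref{lem:guide}, so~\eqref{eq:match} implies~\eqref{eq:final}.

Let $x(t)$ be the trajectory in $\M$ whose initial point has, in the first chart, the coordinates
\begin{equation}\label{eq:x0}
z_l(0)=\zeta_l^1(0),\qquad l=2,\dots,n .
\end{equation}

\subsection{The transition between consecutive charts}

\begin{lemma}\label{lem:induction}
For large $T$, $1\le j\le n$ and $t\in[0,T]$, the point $x((j-1)T+t)$ lies in the $j$-th chart, and its coordinates $z^j(t)$ satisfy~\eqref{eq:E} and $|z^j(t)-g^j(t)|\lesssim\delta$.
\end{lemma}
\textbf{Proof:}
By Theorem~\ref{thm:passage} it suffices to check~\eqref{eq:E} at $t=0$. For $j=1$ this is given by~\eqref{eq:x0}. Assume that the lemma holds for some $j<n$, and write $z=z^j(T)$. From~\eqref{eq:E} at $t=T$ and $|g^j_{j-1}(T)|\le C\delta$ we obtain
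\[
|z_l|\lesssim\delta\quad(l<j),\qquad |z_{j+1}-a_j|\lesssim\delta^2,\qquad |z_l-\zeta^j_l(T)|\lesssim\delta^3\quad(l>j+1).
\]
Thus each of the two saddle modes has advanced one step in~\eqref{eq:idea}. For large $T$ we have $|z_{j+1}|\ge|a_j|/2$, so $x(jT)$ lies in the $(j+1)$-th chart. Its coordinates $\tilde z=z^{j+1}(0)$ there are $\tilde z_j=1/z_{j+1}$ and $\tilde z_l=z_l/z_{j+1}$ for $l\ne j,j+1$. Since $g_j^{j+1}(0)=1/a_j$, we get
\[
|\tilde z_l|\lesssim\delta\quad(l<j),\qquad\quad \big|\tilde z_j-g_j^{j+1}(0)\big|=\left|\frac1{z_{j+1}}-\frac1{a_j}\right|\lesssim\delta^2 .
\]
For $l>j+1$ we use~\eqref{eq:match} and $|\zeta^j_l(T)|\lesssim\delta$ to get
\[
\big|\tilde z_l-\zeta_l^{j+1}(0)\big|\le\frac{|z_l-\zeta^j_l(T)|}{|z_{j+1}|}+\big|\zeta_l^j(T)\big|\left|\frac1{z_{j+1}}-\frac1{a_j}\right|\lesssim\delta^3 .
\]
These are the bounds~\eqref{eq:E} at $t=0$ in the $(j+1)$-th chart. The constants $C$, $K$ and the lower bound on $T$ grow at each step, but there are only $n$ steps.
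\qed

\subsection{End of the proof of Theorems~\ref{thm:ham} and~\ref{thm:gen}}

For large $T$, Lemma~\ref{lem:induction} gives $|z^j-g^j|\le\delta^{1/2}$ on $[0,T]$ for all $j$. By~\eqref{eq:g} it follows that, for $1\le j\le n-1$,
\[
|z^j-q^j|\le C\delta^{1/2}\ \text{ on }[T/2,T],\qquad\quad |z^{j+1}-p^{j+1}|\le C\delta^{1/2}\ \text{ on }[0,T/2].
\]
Here $q^j(t)$ represents $\gamma_j(t-T)$ and $p^{j+1}(t)$ represents $\gamma_j(t)$. Each chart parametrization $\C^{n-1}\to\M$ is Lipschitz on bounded sets, so these two bounds give~\eqref{eq:main} for $s\le0$ and for $s\geq0$, respectively.

By~\eqref{eq:decay}, the point $\gamma_j(s)$ is within $C\delta^{1/2}$ of $\TT_j$ for $s\le-T/2$, and within $C\delta^{1/2}$ of $\TT_{j+1}$ for $s\ge T/2$. Put $t_j=(j-\frac12)T$. Then~\eqref{eq:main} shows that $\dist(x(t_j),\TT_j)\le C\delta^{1/2}$ for all $j$, and that the Hausdorff distance between $x([t_j,t_{j+1}])$ and $\gamma_j(\R)$ is at most $C\delta^{1/2}$ for $j<n$. If $T$ is so large that $C\delta^{1/2}<\varepsilon$, the point $x(t_1)$ has the required properties.
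\qed

\begin{thebibliography}{GHP}

\bibitem[CK]{CK} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka and T.~Tao, Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation, \emph{Invent. Math.} 181 (2010), 39--113.

\bibitem[DSZ]{DSZ} A.~Delshams, A.~Simon and P.~Zgliczy\'nski, Shadowing of non-transversal heteroclinic chains, \emph{J. Differential Equations} 264 (2018), 3619--3663.

\bibitem[DZ]{DZ} A.~Delshams and P.~Zgliczy\'nski, Shadowing of non-transversal heteroclinic chains in lattices, arXiv:2406.00398 (2024).

\bibitem[DZ2]{DZ2} A.~Delshams and P.~Zgliczy\'nski, Polynomial normal forms for ODEs near a center-saddle equilibrium point, arXiv:2411.04600 (2024).

\bibitem[GHP]{GHP} M.~Guardia, E.~Haus and M.~Procesi, Growth of Sobolev norms for the analytic NLS on $\mathbb{T}^2$, \emph{Adv. Math.} 301 (2016), 615--692.

\bibitem[GK]{GK} M.~Guardia and V.~Kaloshin, Growth of Sobolev norms in the cubic defocusing nonlinear Schr\"odinger equation, \emph{J. Eur. Math. Soc.} 17 (2015), 71--149.

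\bibitem[Sh]{Sh} L.~P.~Shilnikov, On a Poincar\'e--Birkhoff problem, \emph{Mat. Sb.} 74(116) (1967), 378--397.

\bibitem[ZGi]{ZGi} P.~Zgliczy\'nski and M.~Gidea, Covering relations for multidimensional dynamical systems, \emph{J. Differential Equations} 202 (2004), 32--58.

\end{thebibliography}

\end{document}
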